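\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\ux}{\underline{\mathbf{x}}}
\newcommand{\hgt}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Gaussian weights and systems of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider $r$ integer forms of a common degree $d\ge 2$, such that the singular
locus of every form in their rational pencil has codimension greater than
\[
  r(r+1)(d-1)2^{d-1}.
\]
Extending a theorem of Birch, Dietmann and Schindler showed that the
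Hardy-Littlewood asymptotic formula holds for their common integer zeros.
We give a short, self-contained proof. With Gaussian weights, one further Weyl
differencing step does the work of Davenport's shrinking lemma. A single
interpolation between two pointwise bounds then replaces the separate
treatments of the minor arcs, the major arcs, the singular series and the
singular integral.
\end{abstract}
\maketitle

\section{Introduction}
Let $\ve F=(F_1,\ldots,F_r)$ be a system of forms in $\Z[X_1,\ldots,X_s]$, all
of degree $d\ge2$, let $\B\subset[-1,1]^s$ be a product of intervals, and for
$P\ge2$ put
\[
  \varrho(P)=\#\{\ve x\in\Z^s\cap P\B:\ve F(\ve x)=\ve 0\}.
\]
Write $e(t)=\exp(2\pi it)$. For $\ve b\in\Q^r$ with least common denominator
$q=q(\ve b)$, and for $\ga\in\R^r$, let
\[
  A(\ve b)=q^{-s}\sum_{\ve z\bmod q}e(\ve b\cdot\ve F(\ve z)),\qquad
  I(\ga)=\int_\B e(\ga\cdot\ve F(\ve u))\,d\ve u .
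\]
The singular series and the singular integral are
\[
  \mathfrak S=\sum_{\ve b\in(\Q/\Z)^r}A(\ve b),\qquad
  \mathfrak J=\int_{\R^r}I(\ga)\,d\ga .
\]
Birch \cite{B} obtained an asymptotic formula for $\varrho(P)$ when
$s-\dim V^*$ exceeds $r(r+1)(d-1)2^{d-1}$, where $V^*\subset\CC^s$ is the locus
on which the Jacobian matrix of $\ve F$ has rank below $r$. Dietmann
(\cite{D}, Theorem 1) and Schindler \cite{Schindler} showed that $\dim V^*$ may
be lowered to
\[
  \sigma=\max_{\ve a\in\Z^r\setminus\{\ve 0\}}\dim V^*_{\ve a},\qquad
  V^*_{\ve a}=\{\ve x\in\CC^s:\nabla(\ve a\cdot\ve F)(\ve x)=\ve 0\}.
\]
The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}
\label{main}
Suppose that $s>\sigma+r(r+1)(d-1)2^{d-1}$, or equivalently that
\[
  \kappa:=\frac{s-\sigma}{r(d-1)2^{d-1}}>r+1.
\]
Then $\mathfrak S$ and $\mathfrak J$ converge absolutely, and
\begin{equation}
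\label{asym}
  \varrho(P)=\mathfrak J\mathfrak S P^{s-rd}+O(P^{s-rd-\delta})
\end{equation}
for every fixed $\delta$ with $0<\delta<(\kappa-r-1)/(\kappa+1)$.
\end{theorem}

The proofs in \cite{D} and \cite{Schindler} place a short argument about the
pencil between two long ones, which they quote. We keep the short argument and
replace the two long ones.

The first is the proof of Lemma 2.4 in \cite{B}. It consists of Weyl
differencing, a pigeonhole argument leading to a system of Diophantine
inequalities, and $d-1$ applications of Davenport's shrinking lemma
(\cite{Dav}, Lemma 12.6). Davenport proved that lemma using the successive
minima of a lattice and its dual. Bernert \cite{Be} found an elementary proof,
by a rank argument and a second pigeonhole argument modulo a prime. In section
\ref{weyl} we use neither the shrinking lemma nor any pigeonhole argument. The
point is that differencing a \emph{bilinear} exponential sum with Gaussian
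weights bounds its square by a product of two sums of the same kind, with no
loss at all. The sum is therefore a convex function of the logarithmic ratio of
its two lengths, and by symmetry it is smallest when they are equal. So we may
shorten one variable provided that we lengthen another (Lemma \ref{convex}).

The second is the circle method in \S\S4--5 of \cite{B}, or alternatively
Proposition I of Schmidt \cite{Schmidt}. Birch estimates the minor arcs through
a nested sequence of dissections, evaluates the major arcs, and then completes
the truncated singular series and singular integral in turn. In section
\ref{circle} we write the whole error term as one integral, and bound the
integrand by a weighted geometric mean of two estimates that hold everywhere.

No estimate from these papers is assumed. Beyond Poisson summation and elementary
analysis, the proof of Theorem \ref{main} relies only on the affine dimension
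theorem and B\'ezout's inequality. The other two theorems of \cite{D} follow as
well, the cubic one with the help of the same lemma of Davenport and Lewis that
is used there. Recall that the $h$-invariant of a rational cubic form is the
least number of rational linear forms generating an ideal that contains it.

\begin{corollary}
\label{cor}
Suppose that for all $\ve a\in\Z^r\setminus\{\ve 0\}$ the form
$\ve a\cdot\ve F$ has rank greater than $2r^2+2r$ (if $d=2$), or $h$-invariant
greater than $8r^2+8r$ (if $d=3$). Then \eqref{asym} holds for some $\delta>0$.
\end{corollary}

Let us record what is borrowed. Section \ref{pencil} is the argument of
Dietmann (\cite{D}, Lemmas 2 and 3), which builds on that of Birch. The Riemann
sum in Lemma \ref{approx}, and the device of bounding its limit by a suitable
choice of $P$, are classical (see \S5 of \cite{B}). Regarding
$\mathfrak J\mathfrak S$ as one integral is the adelic point of view, as in
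Lachaud \cite{L}. The properties \eqref{par} and \eqref{poisson} of Gaussians
are standard. After Poisson summation, \eqref{logconvex} becomes an inequality
for the Gaussian mass of a lattice, which also follows from an identity used in
work on the shortest vector problem (see \cite{AS}, \cite{RS}). What we have not
seen before is its use in place of the shrinking lemma.

Under other hypotheses, fewer variables are now known to suffice. For quadratic
forms, Rydin Myerson \cite{RM} works with the real pencil, and Kim and Yeon
\cite{KY} treat smooth complete intersections by means of theta series and
homogeneous dynamics. For a single form and a smoothly weighted count, Diao and
Wurzinger \cite{DW} combine Birch's form of Weyl's inequality with Deligne's
bounds. These results do not cover Theorem \ref{main} in general.

\section{Weyl's inequality}
\label{weyl}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the distance to
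$\Z$. A vector is summed over $\Z^s$ unless another range is given. Implied
constants may depend on $s$, $r$, $d$, $\ve F$, $\B$, $\delta$ and an
arbitrarily small $\eps>0$, whose value may change between statements.

For $n\in\Z$ and $\ve x\in\R^s$ let
\[
  w_n(\ve x)=2^{-ns/2}\exp(-\pi2^{-n}|\ve x|^2),
\]
a Gaussian of width $2^{n/2}$. The parallelogram law gives
\begin{equation}
\label{par}
  w_n(\ve x+\ve h)\,w_n(\ve x)=w_{n+1}(\ve h)\,w_{n-1}(\ve x+\ve h/2).
\end{equation}
For $\ve c,\bxi\in\R^s$, Poisson summation gives
\[
  \sum_{\ve x}w_n(\ve x+\ve c)e(\bxi\cdot\ve x)
  =\sum_{\ve k}e((\ve k-\bxi)\cdot\ve c)\exp(-\pi2^n|\bxi-\ve k|^2),
\]
and therefore
\begin{equation}
\label{poisson}
  \Big|\sum_{\ve x}w_n(\ve x+\ve c)e(\bxi\cdot\ve x)\Big|
  \le\sum_{\ve x}w_n(\ve x)e(\bxi\cdot\ve x)
  =\sum_{\ve k}\exp(-\pi2^n|\bxi-\ve k|^2).
\end{equation}
In particular $\sum_{\ve x}w_n(\ve x)\ll1$ for $n\ge0$. Given a real symmetric
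$d$-linear form $\Phi$ on $\R^s$, put
\[
  T_\Phi(n_1,\ldots,n_d)=\sum_{\ve x_1,\ldots,\ve x_d}
  w_{n_1}(\ve x_1)\cdots w_{n_d}(\ve x_d)\,e(\Phi(\ve x_1,\ldots,\ve x_d)).
\]
This is symmetric in the integers $n_1,\ldots,n_d$. Summing over $\ve x_i$
first, we see from \eqref{poisson} that it is positive, and non-increasing in
$n_i$.

Let $\Delta_{\ve h}f(\ve x)=f(\ve x+\ve h)-f(\ve x)$. If $f$ is a polynomial of
degree at most $d$, then
\[
  \Phi_f(\ve x_1,\ldots,\ve x_d)=\Delta_{\ve x_1}\cdots\Delta_{\ve x_d}f
\]
is a symmetric $d$-linear form, which depends only on the terms of $f$ of degree
$d$. Our first lemma is ordinary Weyl differencing.

\begin{lemma}
\label{diff}
Let $d\ge1$, and let $f\in\R[X_1,\ldots,X_s]$ have degree at most $d$. Then,
uniformly in $f$, in $\ve c\in\R^s$ and in integers $n\ge0$,
\[
  \Big|\sum_{\ve x}w_{n+d-1}(\ve x+\ve c)e(f(\ve x))\Big|^{2^{d-1}}
  \ll T_{\Phi_f}(n,\ldots,n).
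\]
\end{lemma}
\begin{proof}
For $d=1$ this is \eqref{poisson}. Let $d\ge2$, and call the sum $\Sigma$. By
\eqref{par},
\[
  |\Sigma|^2\le\sum_{\ve h}w_{n+d}(\ve h)
  \Big|\sum_{\ve x}w_{n+d-2}(\ve x+\ve c+\ve h/2)\,
  e(\Delta_{\ve h}f(\ve x))\Big|.
\]
The polynomial $\Delta_{\ve h}f$ has degree at most $d-1$, and its
$(d-1)$-linear form is $\Phi_f(\ve h,\cdot)$. Hence, by H\"older's inequality
and induction,
\begin{align*}
  |\Sigma|^{2^{d-1}}
  &\ll\sum_{\ve h}w_{n+d}(\ve h)\,T_{\Phi_f(\ve h,\cdot)}(n,\ldots,n)\\
  &=T_{\Phi_f}(n+d,n,\ldots,n)\le T_{\Phi_f}(n,\ldots,n).\qedhere
\end{align*}
\end{proof}

Differencing once more shows that the $d$ widths may be changed freely, as long
as their product stays the same.

\begin{lemma}
\label{convex}
Let $\Phi$ be a real symmetric $d$-linear form, and let $n,n_1,\ldots,n_d$ be
integers with $n_1+\cdots+n_d=dn$. Then
\[
  T_\Phi(n,\ldots,n)\le T_\Phi(n_1,\ldots,n_d).
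\]
\end{lemma}
\begin{proof}
Write $T=T_\Phi$, and first let $d=2$. Multiply $T(i,j)$, with variables
$\ve x+\ve h$ and $\ve y+\ve k$, by its complex conjugate, with variables
$\ve x$ and $\ve y$. By \eqref{par},
\begin{align*}
  T(i,j)^2={}&\sum_{\ve h,\ve k}w_{i+1}(\ve h)w_{j+1}(\ve k)
  e(\Phi(\ve h,\ve k))\\
  &\times\sum_{\ve x}w_{i-1}(\ve x+\ve h/2)e(\Phi(\ve x,\ve k))
  \sum_{\ve y}w_{j-1}(\ve y+\ve k/2)e(\Phi(\ve h,\ve y)).
\end{align*}
Take absolute values of the two inner sums, and remove the shifts $\ve h/2$ and
$\ve k/2$ by \eqref{poisson}. The variables $\ve x,\ve k$ then separate from
$\ve h,\ve y$, and we obtain
\begin{equation}
\label{logconvex}
  T(i,j)^2\le T(i-1,j+1)\,T(i+1,j-1).
\end{equation}
So $\log T$ is convex along the integer points of any line on which $i+j$ is
constant. If $i<j$, then $(i+1,j-1)$ lies on the segment from $(i,j)$ to
$(j,i)$, and $T$ has the same value at both ends. Hence
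\begin{equation}
\label{step}
  T(i+1,j-1)\le T(i,j)\qquad(i<j).
\end{equation}

For general $d$, the inequality \eqref{step} holds in any two of the arguments
of $T$: fix the other $d-2$ vectors, apply \eqref{step} to the resulting
symmetric bilinear form, and sum over those vectors with their positive weights.
If $n_1,\ldots,n_d$ are not all equal to $n$, then one is smaller and another is
larger than $n$, and moving both one step towards $n$ does not increase $T$.
Finitely many such moves lead to $(n,\ldots,n)$.
\end{proof}

We now specialise to the sum
\[
  S(\al)=\sum_{\ve x\in\Z^s\cap P\B}e(\al\cdot\ve F(\ve x))\qquad(\al\in\R^r).
\]
For $\ux=(\ve x_1,\ldots,\ve x_{d-1})$ and the $j$-th unit vector $\ve e_j$ let
\[
  \bPsi_j(\ux)=\big(\Phi_{F_1}(\ux,\ve e_j),\ldots,\Phi_{F_r}(\ux,\ve e_j)\big),
\]
a vector of integer forms of degree $d-1$ in $\ux$. Let $N(\al;X)$ be the number
of $\ux\in\Z^{(d-1)s}$ with
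\[
  |\ux|\le X,\qquad\|\al\cdot\bPsi_j(\ux)\|\le X^{d-1}P^{-d}\quad(1\le j\le s).
\]
Removing the weights from the two lemmas above gives a version of Lemma 2.4
in \cite{B}.

\begin{lemma}
\label{count}
If $X\ge1$ and $X^{d-1}\le P^d$, then
\[
  |P^{-s}S(\al)|^{2^{d-1}}\ll P^\eps X^{-(d-1)s}N(\al;X).
\]
\end{lemma}
\begin{proof}
Put $H=X^{1-\eps}$ and $Y=P^d/H^{d-1}$, so that $H,Y\ge1$. Choose integers $m,n$
with $2^m\le H^2<2^{m+1}$ and $2^{n-1}<P^2\le2^n$.

The function $u=1_{P\B}/(P^sw_{n+d-1})$ is a product of $s$ functions of one
variable, each supported in $[-P,P]$ and of total variation $O(1)$. By partial
summation, $\hat u(\bxi)=\sum_{\ve x}u(\ve x)e(-\bxi\cdot\ve x)$ is
$O(\prod_j\min\{P,\|\xi_j\|^{-1}\})$, so the integral of $|\hat u|$ over
$[0,1]^s$ is $O((\log P)^s)$. Fourier inversion gives
\[
  P^{-s}S(\al)=\int_{[0,1]^s}\hat u(\bxi)\sum_{\ve x}w_{n+d-1}(\ve x)\,
  e(\al\cdot\ve F(\ve x)+\bxi\cdot\ve x)\,d\bxi .
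\]
As $d\ge2$, the phase has the same $d$-linear form
$\Phi=\Phi_{\al\cdot\ve F}$ for all $\bxi$. By Lemmas \ref{diff} and
\ref{convex},
\[
  |P^{-s}S(\al)|^{2^{d-1}}\ll P^\eps\,T_\Phi(m,\ldots,m,dn-(d-1)m).
\]
We sum over the last variable by \eqref{poisson}. Since
$2^{dn-(d-1)m}\ge Y^2$, the right hand side is
\[
  \ll P^\eps H^{-(d-1)s}\sum_{\ux\in\Z^{(d-1)s}}\sum_{\ve k}
  \exp\Big(-\pi\frac{|\ux|^2}{H^2}
  -\pi Y^2\sum_{j=1}^s(\al\cdot\bPsi_j(\ux)-k_j)^2\Big).
\]
Each $\ux$ counted by $N(\al;X)$ contributes $O(1)$ to the double sum. For all
other $\ux$ the exponent is at most $-\pi X^{2\eps}$, so each term is at most
$\exp(-X^{2\eps})$ times its own square root. The square roots add up to
$O(H^{(d-1)s})$, so these terms contribute $O(1)$ in total. Finally
$N(\al;X)\ge1$ and $H^{-(d-1)s}\le P^{ds\eps}X^{-(d-1)s}$, and the lemma follows
on redefining $\eps$.
\end{proof}

\section{The rational pencil}
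\label{pencil}
For $\ve a\in\Z^r\setminus\{\ve 0\}$, let $M(\ve a;X)$ be the number of integer
points with $|\ux|\le X$ on the cone
\[
  W_{\ve a}=\{\ux\in\CC^{(d-1)s}:\ve a\cdot\bPsi_j(\ux)=0\quad(1\le j\le s)\}.
\]

\begin{lemma}
\label{dim}
Uniformly in $\ve a$ and in $X\ge1$, we have
$M(\ve a;X)\ll X^{(d-2)s+\sigma}$.
\end{lemma}
\begin{proof}
Since $\bPsi_j(\ve x,\ldots,\ve x)=(d-1)!\,\partial\ve F/\partial x_j$, the
diagonal $\ve x_1=\cdots=\ve x_{d-1}$ meets $W_{\ve a}$ in a copy of
$V^*_{\ve a}$. The diagonal has codimension $(d-2)s$, and it meets every
irreducible component of $W_{\ve a}$, at the origin. By the affine dimension
theorem (\cite{H}, Proposition I.7.1), each component has dimension at most
$(d-2)s+\sigma$. By B\'ezout's inequality (\cite{F}, Example 12.3.1), their
degrees add up to at most $(d-1)^s$.

It remains to note that an irreducible affine variety of dimension $k$ and
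degree $D$ has at most $D(3X)^k$ integer points of norm at most $X$. This is
clear for $k=0$. For $k>0$ some coordinate is non-constant on the variety.
Fixing it at one of its at most $3X$ possible values leaves components of
dimension $k-1$ and total degree at most $D$, and we conclude by induction.
\end{proof}

We measure the quality of rational approximation to $\al\in\R^r$ by
\begin{equation}
\label{Qdef}
  Q(\al)=\min_{\ve b\in\Q^r}q(\ve b)\big(1+P^d|\al-\ve b|\big).
\end{equation}
The minimum exists because only finitely many $\ve b$ give a value below any
fixed bound. Taking $\ve b\in\Z^r$ shows that $Q(\al)\ll P^d$.

\begin{lemma}
\label{bound}
For all $\al\in\R^r$ we have $S(\al)\ll P^{s+\eps}Q(\al)^{-\kappa}$.
\end{lemma}
\begin{proof}
Define $X>0$ by $X^{r(d-1)}=cQ(\al)$, where $c>0$ is a sufficiently small
constant. If $X<1$ the claim is trivial. Otherwise
$X^{d-1}\le cQ(\al)\le P^d$, so Lemma \ref{count} applies.

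Consider the vectors $\bPsi_j(\ux)\in\Z^r$, where $1\le j\le s$ and $\ux$ is
counted by $N(\al;X)$. Suppose that $r$ of them are the rows of an invertible
matrix $R$. Then $R\al=\ve k+P^{-d}\ve z$ with $\ve k\in\Z^r$, where all entries
of $R$ and $\ve z$ are $O(X^{d-1})$. The point $\ve b=R^{-1}\ve k$ has
$q(\ve b)\le|\det R|$, so
\[
  Q(\al)\le|\det R|+|(\operatorname{adj}R)\ve z|\ll X^{r(d-1)}=cQ(\al).
\]
The implied constant does not depend on $c$, so this is impossible for small
$c$. Hence all our vectors are orthogonal to some
$\ve a\in\Z^r\setminus\{\ve 0\}$, and $N(\al;X)\le M(\ve a;X)$. Lemmas
\ref{count} and \ref{dim} now give
$|P^{-s}S(\al)|^{2^{d-1}}\ll P^\eps X^{\sigma-s}$, as required.
\end{proof}

\section{The asymptotic formula}
\label{circle}
Equip $\Omega=(\Q/\Z)^r\times\R^r$ with the product of counting measure and
Lebesgue measure. For $\omega=(\ve b,\ga)\in\Omega$ put
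\[
  \hgt\omega=q(\ve b)(1+|\ga|),\qquad G(\omega)=A(\ve b)I(\ga).
\]
Neither quantity depends on $P$. For $\lambda>r+1$ we have
\begin{equation}
\label{integrable}
  \int_\Omega\hgt\omega^{-\lambda}\,d\omega\le
  \sum_{q=1}^\infty q^{r-\lambda}\int_{\R^r}(1+|\ga|)^{-\lambda}\,d\ga<\infty.
\end{equation}

Say that $\omega$ \emph{represents} $\al$ if
$\al\equiv\ve b+P^{-d}\ga\pmod{\Z^r}$. Then $Q(\al)$ is the least value of
$\hgt\omega$ on the representatives of $\al$. For each $\al\in[0,1)^r$ choose a
representative with $\hgt\omega=Q(\al)$, and let $\Omega_P$ be the set of chosen
points. To make $\Omega_P$ measurable, we always use the first minimiser in
\eqref{Qdef} with respect to a fixed enumeration of $\Q^r$. Define
\[
  G_P(\omega)=
  \begin{cases}
    P^{-s}S(\ve b+P^{-d}\ga)&\text{if }\omega\in\Omega_P,\\
    0&\text{otherwise.}
  \end{cases}
\]
Orthogonality and the substitution $\al=\ve b+P^{-d}\ga$ give
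\begin{equation}
\label{unfold}
  \varrho(P)=\int_{[0,1)^r}S(\al)\,d\al
  =P^{s-rd}\int_\Omega G_P(\omega)\,d\omega,
\end{equation}
and by Lemma \ref{bound},
\begin{equation}
\label{decay}
  G_P(\omega)\ll P^\eps\hgt\omega^{-\kappa}\qquad(\omega\in\Omega,\ P\ge2).
\end{equation}

\begin{lemma}
\label{approx}
For all $\omega\in\Omega$ and $P\ge2$ we have
$G_P(\omega)-G(\omega)\ll\hgt\omega/P$.
\end{lemma}
\begin{proof}
Both functions are $O(1)$, so we may assume that $\hgt\omega<P$. Write
$\omega=(\ve b,\ga)$ and $q=q(\ve b)$. If $\omega'=(\ve b',\ga')\ne\omega$
represents the same point and $q'=q(\ve b')$, then $qq'P^{-d}(\ga-\ga')$ is a
non-zero integer vector. Thus
\[
  \hgt\omega\hgt{\omega'}\ge qq'|\ga-\ga'|\ge P^d\ge P^2,
\]
and so $\hgt{\omega'}>\hgt\omega$. This shows that $\omega\in\Omega_P$, whence
\[
  G_P(\omega)=q^{-s}\sum_{\ve z\bmod q}e(\ve b\cdot\ve F(\ve z))\cdot
  \Big(\frac qP\Big)^s
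  \sum_{\substack{\ve x\in\Z^s\cap P\B\\ \ve x\equiv\ve z\bmod q}}
  e(\ga\cdot\ve F(\ve x/P)).
\]
For fixed $\ve z$, the cubes of side $q/P<1$ centred at the points $\ve x/P$ do
not overlap, and their union differs from $\B$ by a set of volume $O(q/P)$. On
each cube $e(\ga\cdot\ve F)$ varies by $O(|\ga|q/P)$. So $(q/P)^s$ times the
inner sum is $I(\ga)+O(\hgt\omega/P)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $G$ does not depend on $P$, we may use \eqref{decay} and Lemma
\ref{approx} with $P=2\hgt\omega^{\kappa+1}$ to obtain
\begin{equation}
\label{limit}
  G(\omega)\ll\hgt\omega^{\eps-\kappa}.
\end{equation}
Recall that $\kappa>r+1$. The case $\ve b=\ve 0$ of \eqref{limit} shows that
$\mathfrak J$ converges absolutely, and the case $\ga=\ve 0$, $\B=[0,1]^s$ shows
the same for $\mathfrak S$. Hence $\int_\Omega G=\mathfrak J\mathfrak S$, and by
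\eqref{unfold},
\[
  P^{rd-s}\varrho(P)-\mathfrak J\mathfrak S
  =\int_\Omega\big(G_P(\omega)-G(\omega)\big)\,d\omega .
\]
The integrand is $O(\hgt\omega/P)$ by Lemma \ref{approx}, and
$O(P^\eps\hgt\omega^{\eps-\kappa})$ by \eqref{decay} and \eqref{limit}. Fix
$\theta$ with $\delta<\theta<(\kappa-r-1)/(\kappa+1)$. The geometric mean of the
two bounds, with weights $\theta$ and $1-\theta$, gives
\[
  G_P(\omega)-G(\omega)\ll
  P^{\eps-\theta}\hgt\omega^{\eps-\kappa+\theta(\kappa+1)}.
\]
For small $\eps$ the exponent of $P$ is less than $-\delta$, and that of
$\hgt\omega$ is less than $-(r+1)$. By \eqref{integrable}, the integral is
$O(P^{-\delta})$.
\end{proof}

\section{Systems of quadratic and cubic forms}
We finish by proving Corollary \ref{cor}. If $d=2$, then $s-\dim V^*_{\ve a}$ is
the rank of $\ve a\cdot\ve F$, and Theorem \ref{main} applies directly.

For $d=3$ we use a result of Davenport and Lewis (\cite{DL}, Lemma 3): if $C$ is
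an integer cubic form in $s$ variables with $h$-invariant $h(C)$, then the
number of $\ve x,\ve y\in\Z^s$ with $|\ve x|,|\ve y|\le X$ and
$\Phi_C(\ve x,\ve y,\ve e_j)=0$ for all $j$ is $O(X^{2s-h(C)})$, uniformly in
$C$ and in $X\ge1$. So the conclusion of Lemma \ref{dim} holds with $\sigma$
replaced by $s-\min_{\ve a\ne\ve 0}h(\ve a\cdot\ve F)$. The definition of
$\sigma$ was used only in that lemma, so the proof of Theorem \ref{main} applies
with this value. The condition $\kappa>r+1$ then reads
$\min_{\ve a\ne\ve 0}h(\ve a\cdot\ve F)>8r^2+8r$.

\end{document}
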